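\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sph}{\mathbb S}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Max}{\mathbb G}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calR}{\mathcal R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem*{thmsn}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{The probability of hyperbolic motion\\ in the $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
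\maketitle

\begin{abstract}
Throw $N$ gravitating bodies from given positions in three-dimensional
space, with random velocities of total energy $h>0$. We prove that the
motion is hyperbolic with probability at least $(h/(h+U))^{(3N-5)/2}$,
where $U$ is the Newtonian potential of the initial configuration.
This holds for all masses and all configurations, even if only geodesic
rays of the Jacobi--Maupertuis metric are counted. For Maxwellian
velocities the bound becomes $e^{-\beta U}$. We also prove a threshold law
of Wannier type as $h\to0$, with its exact exponent, for the limit shapes
below the second critical value of the normalized potential. It holds for
every $N$, in every dimension $d\geq2$, and no central configuration is
assumed to be isolated or nondegenerate.

\medskip
\noindent{\bf Keywords:} $N$-body problem, hyperbolic motion, geodesic ray,
volume comparison, threshold law.

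\noindent{\bf AMS Subject Classification:} 70F10, 70F15, 70H20, 53C22.
\end{abstract}

\section{Introduction}

The classification begun by Chazy \cite{Cha}, and extended to any number
of bodies by Marchal and Saari \cite{MarSaa}, lists the ways in which a
motion of the $N$-body problem can end. Two questions come with such a
list. Which of its entries can be reached from a given initial
configuration, and how often? Variational methods have answered much of
the first question. Here we apply them to the second, for the motions in
which the system breaks up completely.

Let $E$ be a Euclidean space of dimension $d\geq2$, and fix $N\geq2$
positive masses. We keep the center of mass at the origin, so that
configurations and velocities belong to
\[
X=\Big\{x=(r_1,\dots,r_N)\in E^N \;\Big|\; \sum m_ir_i=0\Big\},
\qquad n=\dim X=d(N-1).
\]
This space carries the mass norm $\norm{x}^2=\sum m_i\norm{r_i}_E^2$ and
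the associated Lebesgue measure $|\cdot|$. Its unit sphere is $\Sph$, with
uniform probability $\sigma$, and $\Omega\subset X$ is the set of
configurations without collisions. The motions are the solutions of
$\ddot x=\nabla U(x)$, where $U=\sum_{i<j}m_im_j/r_{ij}$ and
$r_{ij}=\norm{r_i-r_j}_E$. Their energy is $h=\frac12\norm{\dot x}^2-U(x)$.

A motion is \emph{hyperbolic} if it is defined for all $t\geq0$ and
$\dot x(t)$ tends to some $a\in\Omega$. Then $\norm a^2=2h$, and we call
$\hat a=a/\norm a$ the \emph{limit shape}. By a \emph{ray} we mean a motion
$x:[0,+\infty)\to\Omega$ of energy $h\geq0$ which is a free time minimizer of
\[
\calA_h(\gamma)=\int\big(\tfrac12\norm{\dot\gamma}^2+U(\gamma)+h\big)\,dt
\]
on every compact interval. Burgos and Maderna \cite{BurMa} showed that,
up to parameterization, these are the geodesic rays of the
Jacobi--Maupertuis metric of level $h$. The basic existence result is the
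following.

\begin{thmsn}[Maderna--Venturelli \cite{MaVe2}]
For all $x_0,a\in\Omega$ there is a hyperbolic ray with $x(0)=x_0$ and
$\dot x(t)\to a$.
\end{thmsn}

We want to know how many initial velocities these rays account for.

\begin{definition}
Given $x_0\in\Omega$, let $\calH=\calH(x_0)$ be the set of initial
velocities $v\in X$ that produce a hyperbolic motion, and let $a(v)$ be
its asymptotic velocity. Let $\calR=\calR(x_0)$ be the set of those that
produce a ray. For $h>0$, we write $\Prob_h$ for the uniform probability
on the sphere of velocities of energy $h$ at $x_0$, and $\Prob_{\leq h}$
for the uniform probability on the shell of velocities with energy in
$(0,h]$.
\end{definition}

What is known about these sets can be arranged as follows.

\begin{enumerate}
\item[(i)]
Negative energies play no role. They admit no hyperbolic motions, and
Montgomery \cite{Mon}, answering a question of \cite{BurMa}, proved that
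their Jacobi--Maupertuis metrics have finite diameter.

\item[(ii)]
At zero energy, rays start from every configuration \cite{MaVe1,Ma1} and
are completely parabolic \cite{DaLMa}. Their shapes approach central
configurations, and those that occur are called \emph{minimizing}
\cite{Ma2}. They include the \emph{minimal} ones, that is, the absolute
minima of $U$ on $\Sph$.

\item[(iii)]
At positive energy, every ray is hyperbolic or splits into parabolic
clusters \cite{BurMa}, and rays of the second kind also start from every
configuration \cite{PolTer}. Recent work concerns the uniqueness of rays
\cite{MaVe3} and the stability of their data \cite{YanZha}.

\item[(iv)]
Chazy proved that $\calH$ is open. With the theorem above this gives
$\Prob_h(\calH)>0$, but no bound. Most measure theoretic results on the
problem show that some singular behaviour has probability zero
\cite{FleKna,Qua}. In the physics literature, the probability of breakup
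at small energy is predicted by linearizing along a homothetic motion.
This idea is due to Wannier \cite{Wan}. It was developed for many charges
by Kuchiev and Ostrovsky \cite{KucOst}, and for three gravitating bodies
by Heggie and Sweatman \cite{HegSwe}.
\end{enumerate}

Our first theorem says that in space the hyperbolic rays occupy at least
as much volume, among the initial velocities, as the free motions they
tend to.

\begin{thm}\label{thm:main}
Let $d\geq3$ and $x_0\in\Omega$. For every Borel set $A\subset X$,
\begin{equation}\label{eq:main1}
\big|\{v\in\calR\cap\calH \mid a(v)\in A\}\big|\;\geq\;|A| .
\end{equation}
Moreover, for every $h>0$ and every Borel set $S\subset\Sph$,
\begin{equation}\label{eq:main2}
\Prob_h\big(v\in\calR\cap\calH,\ \hat a(v)\in S\big)\;\geq\;
\left(\frac{h}{h+U(x_0)}\right)^{(n-2)/2}\sigma(S).
\end{equation}
\end{thm}

There is no constant in these inequalities, and the masses and the
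configuration enter only through $U(x_0)$. For instance, three bodies in
space whose kinetic energy is twice their potential break up completely
with probability at least $1/4$, whatever their masses and positions.
To our knowledge no bound of this kind was known.

The theorem is false in the plane. For $N=d=2$ it would say that almost
every hyperbolic motion is a ray. But an open set of hyperbolas sweep an
angle larger than $\pi$, and reflecting the arc that sweeps the first half
turn gives a curve with the same action and a corner.

The proof of Theorem \ref{thm:main} is short. It joins the theorem of
Maderna and Venturelli to Bishop's volume comparison, which applies
because $U$ is superharmonic when $d\geq3$. The reading of
superharmonicity as a sign of the Ricci curvature is not ours: see Lee
\cite{Lee}, Assouline \cite{Ass}, and Assouline and Mazzucchelli
\cite{AssMaz}, who use it to exclude entire minimizers. A close analogue
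in optics is Schneider's theorem \cite{Sch} that a gravitational lens
always has an image which is not demagnified.

Our second theorem finds the exact exponent as $h\to0$.

\begin{notation}
Let $u_0$ be the minimum of $U$ on $\Sph$, and $\calM\subset\Sph$ the
compact set where it is attained. If $c\in\calM$, then $c$ is an
eigenvector of $u_0^{-1}\nabla^2U(c)$ with eigenvalue $2$. The other
eigenvalues $\nu_1,\dots,\nu_{n-1}$ satisfy $\nu_k\geq-1$, because $c$ is
a minimum. We set
\[
\kappa(c)=\sum_{k=1}^{n-1}\frac{\sqrt{9+8\nu_k}-1}{4},
\qquad \kappa=\min_{c\in\calM}\kappa(c).
\]
Being semialgebraic, $U|_{\Sph\cap\Omega}$ has finitely many critical
values. We fix any $u_1>u_0$ such that none of them lies in $(u_0,u_1]$,
and we put $\calH_1=\{v\in\calH\mid U(\hat a(v))\leq u_1\}$.
\end{notation}

\begin{thm}\label{thm:threshold}
Let $d\geq2$.
\begin{enumerate}
\item[(a)] For every $x_0\in\Omega$ and $\eps>0$ we have
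$\Prob_h(\calR\cap\calH_1)\geq h^{\kappa+\eps}$ for all small $h>0$.
\item[(b)] For almost every $x_0\in\Omega$ we have
$\Prob_{\leq h}(\calH_1)=h^{\kappa+o(1)}$ as $h\to0$.
\item[(c)] Suppose that all minimizing configurations are minimal, in the
sense that
\begin{equation}\tag{M}\label{eq:M}
U\big(x(t)/\norm{x(t)}\big)\to u_0
\quad\text{along every ray of zero energy.}
\end{equation}
Then for almost every $x_0\in\Omega$ we have
$\Prob_{\leq h}(\calR)=h^{\kappa+o(1)}$ as $h\to0$.
\end{enumerate}
\end{thm}

The formula for $\kappa(c)$ is the one predicted by Wannier's
linearization. What we prove is that the prediction is correct for any
number of bodies, that the predicted probability is supplied by rays from
every initial configuration, and that nothing needs to be known about the
structure of $\calM$.

For $d=3$ the Hessian of $U$ has zero trace, so $\sum(\nu_k+1)=n-3$.
By concavity of the square root, $\kappa\geq\frac14(\sqrt{24N-47}-1)$,
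which is at least $1$ for $N\geq3$. For three equal masses and any $d$,
the eigenvalues other than $-1$ are $\frac12,\frac12$, and
\[
\kappa=\tfrac12(\sqrt{13}-1)=1.302\ldots
\]
In this case $u_1$ can be any number between the Lagrange and Euler
values. Condition \eqref{eq:M} also holds, since the Euler configurations
are not minimizing (see \cite{BarSec} and the introduction of
\cite{BurMa}). So (c) gives the size of the whole set of rays.

We do not determine the exponent of $\Prob_{\leq h}(\calH)$ itself.
Hyperbolic motions with $U(\hat a)>u_1$ may linger near other central
configurations, and their contribution could be larger. For that
probability we only have the lower bounds above.

Theorem \ref{thm:main} has two consequences, proved in Section
\ref{sec:coro}. The first is an Arrhenius law for total breakup, uniform
in the masses and the configuration. Let $\Max_\beta$ be the Maxwell
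distribution on $X$, with density
$(\beta/2\pi)^{n/2}e^{-\beta\norm v^2/2}$.

\begin{coro}\label{coro:maxwell}
Let $d\geq3$, $x_0\in\Omega$ and $\beta>0$. For every Borel set
$A\subset X$,
\[
\Max_\beta\big(v\in\calR\cap\calH,\ a(v)\in A\big)\geq
e^{-\beta U(x_0)}\,\Max_\beta(A).
\]
Furthermore, with a constant $C_n$ depending only on $n$,
\[
e^{-\beta U(x_0)}\;\leq\;\Max_\beta(\calH)\;\leq\;
C_n\,(1+\beta U(x_0))^{(n-2)/2}\,e^{-\beta U(x_0)} .
\]
\end{coro}

In particular, all the other outcomes together, including binaries,
singularities and superhyperbolic motions, have probability at most
$\beta U(x_0)$.

\begin{coro}\label{coro:bihyp}
Let $d\geq3$, $x_0\in\Omega$ and $h>U(x_0)/(4^{1/(n-2)}-1)$. Then, with
positive $\Prob_h$-probability, the motion through $x_0$ is a hyperbolic
ray in both directions of time. For three bodies in space the condition
is $h>(1+\sqrt2)\,U(x_0)$.
\end{coro}

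\section{The variational setting and preliminaries}

Let $\phi_h(x,y)$ be the infimum of $\calA_h$ over the absolutely
continuous curves from $x$ to $y$, of any duration. Orthogonal projection
onto $X$ does not increase the action, so it makes no difference whether
the curves are taken in $X$ or in $E^N$. We use two known facts.

\begin{thmsn}[Marchal \cite{Mar,Che,FerTer}]
If $d\geq2$, a curve minimizing the action with fixed ends and fixed
duration has no collisions at interior times.
\end{thmsn}

\begin{thmsn}[\cite{MaVe2}, Theorem 2.11]
There is a constant $C$ such that, for all $x,y\in X$ and $h\geq0$,
\begin{equation}\label{eq:phi}
\phi_h(x,y)^2\leq C\big(\norm{x-y}+h\norm{x-y}^2\big).
\end{equation}
\end{thmsn}

\subsection{Limits of rays}

The next lemma is standard; compare \cite{YanZha}.

\begin{lemma}\label{lem:compact}
Let $x_k$ be rays with bounded initial configurations and energies
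$h_k\to h$. Then a subsequence converges locally uniformly on
$[0,+\infty)$ to a free time minimizer $y$ of $\calA_h$. The curve $y$
has no collisions for $t>0$, and the convergence is $C^1$ on compact
subsets of $(0,+\infty)$.
\end{lemma}

\begin{proof}
Fix $T>0$ and put $l_k=\norm{x_k(T)-x_k(0)}$. By the Cauchy--Schwarz
inequality and \eqref{eq:phi},
\[
\frac{l_k^2}{2T}\leq\calA_{h_k}(x_k|_{[0,T]})
\leq C^{1/2}(l_k+h_kl_k^2)^{1/2}.
\]
Hence $l_k$ and the actions are bounded. A diagonal subsequence converges
to a curve $y$, uniformly and weakly in $H^1$ on each $[0,T]$. For any
curve $\gamma$ from $y(0)$ to $y(T)$,
\[
\calA_{h_k}(x_k|_{[0,T]})\leq
\phi_{h_k}(x_k(0),y(0))+\calA_{h_k}(\gamma)+\phi_{h_k}(y(T),x_k(T)).
\]
Lower semicontinuity and \eqref{eq:phi} give
$\calA_h(y|_{[0,T]})\leq\calA_h(\gamma)$. Marchal's theorem excludes
collisions for $t>0$. On compact subsets of $(0,+\infty)$ the
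accelerations $\nabla U(x_k)$ then converge uniformly, and so do the
velocities.
\end{proof}

It follows that $\{(x_0,v)\mid v\in\calR(x_0)\}$ is closed in
$\Omega\times X$.

\subsection{Jacobi fields}

For a motion $x(t)$, let $J(t)$ be the derivative of $x(t)$ with respect
to the initial velocity. Thus
\[
\ddot J=\nabla^2U(x)\,J,\qquad J(0)=0,\quad\dot J(0)=I .
\]

\begin{lemma}\label{lem:C1}
The initial conditions of hyperbolic motions form an open set, on which
the asymptotic velocity is continuous. The map $a:\calH\to\Omega$ is of
class $C^1$, and $Da(v)=\lim_{t\to+\infty}J(t)/t$.
\end{lemma}

\begin{proof}
Consider a hyperbolic motion with asymptotic velocity $a_0$. Choose
$\eps>0$ such that the closed ball $\mathcal B$ of center $a_0$ and radius
$3\eps$ lies in $\Omega$, and let $C$ bound $\nabla U$ and $\nabla^2U$ on
it. Take $t_1>C/\eps$ such that $x(t_1)/t_1$ and $\dot x(t_1)$ are at
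distance less than $\eps$ from $a_0$. The same is then true of all nearby
motions.

As long as $x(t)/t$ remains in $\mathcal B$ we have
$\norm{\ddot x}\leq Ct^{-2}$. This gives $\norm{\dot x-a_0}<2\eps$, and
hence $\norm{x/t-a_0}<2\eps$. Therefore $x(t)/t$ never leaves
$\mathcal B$, and $\dot x$ converges uniformly for the nearby motions.

Along them $\norm{\nabla^2U(x)}\leq Ct^{-3}$. Put
$\mu(t)=\max(\norm{J(t_1)}/t_1,\sup_{[t_1,t]}\norm{\dot J})$. Then
$\norm{J(t)}\leq t\mu(t)$ and
$\mu(t)\leq\mu(t_1)+C\int_{t_1}^t s^{-2}\mu(s)\,ds$. By Gronwall's lemma
$\mu$ is uniformly bounded. So $\ddot J=O(t^{-2})$, and $\dot J$ also
converges uniformly. Its limit is $Da$, and it is the limit of $J/t$ as
well.
\end{proof}

Wherever $J$ is invertible, $\Lambda=\dot JJ^{-1}$ is symmetric and
satisfies $\dot\Lambda+\Lambda^2=\nabla^2U(x)$. A ray has no conjugate
points, by Jacobi's necessary condition, so along it $\det J(t)>0$ for
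all $t>0$. The function $j=(\det J)^{1/n}$ then satisfies
$\dot j/j=\tr\Lambda/n$. Since $(\tr\Lambda)^2\leq n\tr\Lambda^2$,
\begin{equation}\label{eq:bishop}
\ddot j\leq\tfrac1n\,\Delta U(x)\,j .
\end{equation}

We will also use the variables
\[
\tau=\log t,\qquad z=t^{-2/3}x,\qquad Z=t\Lambda-\tfrac12I,
\]
and a prime will denote $d/d\tau$. Since $\nabla^2U$ is homogeneous of
degree $-3$,
\begin{equation}\label{eq:riccati}
Z'+Z^2=\tfrac14I+\nabla^2U(z),\qquad
(\log\det J)'=\tfrac n2+\tr Z .
\end{equation}
These identities also hold if $J$ is taken to vanish at a positive time.
They will be combined with the classical comparison principle for Riccati
equations \cite{EscHei}.

\begin{lemma}\label{lem:comparison}
Let $Z_1,Z_2$ be $C^1$ families of symmetric operators on an interval,
with $Z_1'+Z_1^2\leq Z_2'+Z_2^2$. If $Z_1\leq Z_2$ at some time, then
$Z_1\leq Z_2$ at all later times.
\end{lemma}

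\begin{proof}
With $D=Z_2-Z_1$ and $M=(Z_1+Z_2)/2$, the hypothesis reads
$D'+MD+DM\geq0$. If $g$ is an invertible solution of $g'=Mg$, then
$(g^*Dg)'\geq0$.
\end{proof}

\section{Random velocities}\label{sec:coro}

Here we deduce the two corollaries from Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{coro:maxwell}]
By \eqref{eq:main1}, every Borel function $f\geq0$ satisfies
\[
\int_{\calR\cap\calH}f(a(v))\,dv\geq\int_Xf(a)\,da .
\]
Take for $f$ the Maxwell density multiplied by the indicator of $A$. Since
$\norm v^2=\norm{a(v)}^2+2U(x_0)$, we obtain the first assertion. With
$A=X$ it gives the lower bound for $\Max_\beta(\calH)$.

For the upper bound put $y=\beta U(x_0)$. A hyperbolic motion has
$\beta\norm v^2/2>y$, an event of probability
\[
\frac{e^{-y}}{\Gamma(n/2)}\int_0^\infty(y+t)^{(n-2)/2}e^{-t}\,dt .
\]
It suffices to note that $y+t\leq(1+y)(1+t)$.
\end{proof}

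\begin{proof}[Proof of Corollary \ref{coro:bihyp}]
The hypothesis and \eqref{eq:main2} give $\Prob_h(\calR\cap\calH)>1/2$.
So this set meets its image under $v\mapsto-v$ in a set of positive
probability. Newton's equations being reversible, the conclusion follows.
\end{proof}

\section{Motions of small energy}

This section prepares the proof of Theorem \ref{thm:threshold}. We show
that the motions counted there stay close to the parabolic homothetic
motions of $\calM$ for a time of order $h^{-3/2}$. Then we bound the
volume of all the motions that do so.

\subsection{Sundman's function}

Consider a motion of energy $h\geq0$, defined for all $t\geq0$, and write
\[
\rho=\norm x,\qquad s=x/\rho,\qquad w=\rho^{3/2}\dot s,\qquad
B=\rho\,(\dot\rho^2-2h).
\]
The scaling $x(t)\mapsto\lambda x(\lambda^{-3/2}t)$ preserves $B$, $w$ and
$h\rho$, and it takes rays to rays. The Lagrange--Jacobi identity
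\begin{equation}\label{eq:LJ}
\frac{d^2}{dt^2}\,\rho^2=4h+2U(x)\geq\frac{2u_0}{\rho}
\end{equation}
shows that $\rho^2$ is strictly convex and tends to infinity. We call a
time \emph{outgoing} if $\dot\rho>0$; all later times are then outgoing.

Conservation of energy reads $\norm w^2=2U(s)-B$, and the radial equation
is $\rho^2\ddot\rho=\norm w^2-U(s)$. Together they give
$\dot B=(\dot\rho/\rho)\norm w^2$. On outgoing times we may use
$\ell=\log\rho$ as a parameter, and then
\begin{equation}\label{eq:B}
\frac{dB}{d\ell}=\norm w^2=2U(s)-B,\qquad
\Big\lVert\frac{ds}{d\ell}\Big\rVert=\frac{\norm w}{\sqrt{B+2h\rho}} .
\end{equation}
So $B$ is nondecreasing, which is a classical fact going back to Sundman.
If $U(s)$ has a limit, then $B$ tends to twice that limit. In particular,
a hyperbolic motion satisfies
\begin{equation}\label{eq:Bup}
B\leq2U(\hat a)\quad\text{at all outgoing times.}
\end{equation}
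Also, if $B(\ell)\geq u_0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:length}
\operatorname{length}\big(s|_{[\ell,\ell+1]}\big)\leq
\left(\frac{B(\ell+1)-B(\ell)}{u_0+2he^\ell}\right)^{1/2}.
\end{equation}

Now suppose that $h\leq1$ and that $x(0)$ lies in a compact set
$K\subset\Omega$. Fix $R_K>1+\max_K\norm x$. By \eqref{eq:LJ}, for each
$R\geq R_K$ there is exactly one time $t_R$ at which $\rho=R$. It is
outgoing, and it is bounded by a constant $C(K,R)$. By \eqref{eq:B}, the
derivative of $\rho(B-2u_0)$ with respect to $\ell$ is
$2\rho(U(s)-u_0)\geq0$. Since $B\geq-2R_K$ when $\rho=R_K$, we get
\begin{equation}\label{eq:Blow}
B\geq2u_0-C_K/\rho\quad\text{whenever }\rho\geq R_K,
\end{equation}
where $C_K=2R_K(R_K+u_0)$.

\begin{definition}
A motion is \emph{tame} if it is hyperbolic with $U(\hat a)\leq u_1$, or
if it is a ray of positive energy and condition \eqref{eq:M} holds.
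\end{definition}

\begin{lemma}\label{lem:tame}
For every $\eta>0$ there is $\epsilon>0$ such that every tame motion
satisfies $B\leq2u_0+\eta$ at all outgoing times with $h\rho\leq\epsilon$.
\end{lemma}

\begin{proof}
Consider first the hyperbolic motions with $U(\hat a)\leq u_1$, for which
$B\leq2u_1$ by \eqref{eq:Bup}. We claim that there is $\theta>0$ such that
\[
he^\ell\leq\theta\ \text{ and }\ B(\ell)\geq2u_0+\eta
\quad\text{imply}\quad B(\ell+1)\geq B(\ell)+\theta .
\]
Otherwise there is a sequence of such motions, and of unit intervals of
$\ell$, on which $B\geq2u_0+\eta$, $h\rho\to0$ and
$\int\norm w^2d\ell\to0$. Choose points in the first halves of these
intervals at which $w\to0$, and rescale so that $\rho=1$ there. At these
points $2U(s)=B+\norm w^2$ and $\dot\rho^2=B+2h$ are bounded. A
subsequence of the states therefore converges to an outgoing state
without collisions, with $h=0$, $w=0$ and $u_0<U(s)\leq u_1$.

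By continuous dependence, $w$ vanishes along the limit motion for a short
time. That motion is thus homothetic, and $s$ is a critical point of $U$
on $\Sph$. This contradicts the choice of $u_1$ and proves the claim.

Now take an integer $m>2u_1/\theta$ and put $\epsilon=\theta e^{-m}$. If
$B>2u_0+\eta$ at an outgoing time with $h\rho\leq\epsilon$, then $m$
applications of the claim give $B>2u_1$, which is impossible.

Suppose next that \eqref{eq:M} holds and that the lemma fails for rays.
After rescaling and shifting time, we obtain rays with $h_k\to0$,
$\rho_k(0)=1$, and with $\dot\rho_k>0$ and $B_k>2u_0+\eta$ for all
$t\geq0$. By Lemma \ref{lem:compact} a subsequence converges to a curve
whose restriction to $t\geq1$ is a ray of zero energy with
$B\geq2u_0+\eta$. But \eqref{eq:M} and \eqref{eq:B} force $B\to2u_0$
along this ray.
\end{proof}

\subsection{Nearly parabolic arcs}

Let $\alpha=(9u_0/2)^{1/3}$, so that $\alpha t^{2/3}c$ is a motion of
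zero energy for each $c\in\calM$.

\begin{definition}
A motion is \emph{$\delta$-parabolic} on $[t_0,T]$ if throughout this
interval $z=t^{-2/3}x$ satisfies
$\dist(z,\alpha\calM)\leq\delta$ and $\norm{z'}\leq\delta$.
\end{definition}

\begin{lemma}\label{lem:parabolic}
Given $\delta>0$ and a compact set $K\subset\Omega$, there are positive
numbers $t_0,\epsilon_1,h_0$ such that every tame motion starting in $K$
with energy $h\leq h_0$ is $\delta$-parabolic on
$[t_0,\epsilon_1h^{-3/2}]$.
\end{lemma}

\begin{proof}
Let $\eta\in(0,u_0)$ be small. In this proof $o(1)$ stands for quantities
that tend to zero with $\eta$, uniformly over the motions considered.
Take $\epsilon\leq\eta$ as in Lemma \ref{lem:tame}, and put
$R=\max(R_K,C_K/\eta)$ and $h_0=\min(1,\epsilon/(eR))$. By
\eqref{eq:Blow} we have $|B-2u_0|\leq\eta$ in the range
$R\leq\rho\leq\epsilon/h$. This range has length at least one in the
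variable $\ell$.

On any unit interval inside it, \eqref{eq:B} gives
\[
\int2(U(s)-u_0)\,d\ell=\int(\norm w^2+B-2u_0)\,d\ell\leq3\eta,
\]
and by \eqref{eq:length} the curve $s$ has length $o(1)$. The sublevel
sets of $U$ on $\Sph$ are compact. Therefore $\dist(s,\calM)=o(1)$ in the
whole range, and consequently $\norm w^2=2U(s)-B=o(1)$. Moreover,
\[
\frac{d}{dt}\,\rho^{3/2}=\tfrac32\sqrt{B+2h\rho}=\alpha^{3/2}+o(1),
\]
so that $\rho^{3/2}=R^{3/2}+(\alpha^{3/2}+o(1))(t-t_R)$.

Put $\epsilon_1=\frac12(\epsilon/\alpha)^{3/2}$ and
$t_0=(C(K,R)+R^{3/2})/\eta$. Since $\epsilon/h\geq eR$, the radius
$\epsilon/h$ is not reached before time $\epsilon_1h^{-3/2}$ if $\eta$ is
small. For $t_0\leq t\leq\epsilon_1h^{-3/2}$ we then have
$t^{-2/3}\rho=\alpha+o(1)$. Hence $z=\alpha s+o(1)$ and
\[
z'=t^{1/3}\rho^{-1/2}\big(\sqrt{B+2h\rho}\;s+w\big)-\tfrac23z=o(1),
\]
because $\sqrt{2u_0/\alpha}=2\alpha/3$. It remains to choose $\eta$ small
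enough.
\end{proof}

For $c\in\calM$, the operator $\nabla^2U(\alpha c)$ has eigenvalues
$\frac49$ and $\frac29\nu_k\geq-\frac29$. So we can define
\[
Q_c=\big(\tfrac14I+\nabla^2U(\alpha c)\big)^{1/2}\geq\tfrac16I .
\]
Its eigenvalues are $\frac56$ and $\frac16\sqrt{9+8\nu_k}$, whence
\begin{equation}\label{eq:trace}
\tfrac n2+\tr Q_c=\tfrac23\big(n+1+\kappa(c)\big).
\end{equation}
We denote by $\chi=\frac23(n+1+\kappa)$ the least value of this expression.

\subsection{The volume of the nearly parabolic arcs}

The following estimate is in the spirit of the volume lemma of Bowen and
Ruelle \cite{BowRue}. The arcs may drift along $\calM$, which we control
by counting itineraries.

\begin{prop}\label{prop:volume}
For every $\eps>0$ there is $\delta>0$ with the following property. For
each $t_0>0$ there is $C$ such that, for all $T\geq t_0$, the states at
time $t_0$ of the motions that are $\delta$-parabolic on $[t_0,T]$ form a
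set of measure at most
\[
C\,T^{-\frac23(1+\kappa)+\eps}
\]
in $X\times X$.
\end{prop}

\begin{proof}
Choose $L\geq1$ and $\theta\in(0,1/36)$ with
$n\sqrt\theta+n(\log18)/L\leq\eps$. Then choose $\delta$ so small that,
with $\lambda=(L+1)\delta$, the closed ball of radius $2\lambda$ about
any $p\in\alpha\calM$ lies in $\Omega$, and
$\norm{\nabla^2U-\nabla^2U(p)}\leq\theta$ on it.

By scaling we may assume $t_0=1$. At the cost of a constant we may also
assume $\log T=mL$ for an integer $m\geq1$. The positions at time $1$ lie
in a bounded set, so it suffices to fix one of them and to bound,
uniformly, the measure of the corresponding compact set $G$ of
velocities. Let $\Phi$ map a velocity at time $1$ to the position at time
$T$. Then $\Phi(G)$ lies in the ball of radius $(\alpha+\delta)T^{2/3}$.
We bound the multiplicity of $\Phi|_G$ from above and its Jacobian from
below.

\smallskip
\emph{Multiplicity.}
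Let $F$ be a maximal $\lambda$-separated subset of $\alpha\calM$. To each
of our arcs we can attach an itinerary $p_0,\dots,p_{m-1}\in F$ such that
\[
\norm{z(\tau)-p_k}\leq2\lambda\quad\text{for }kL\leq\tau\leq(k+1)L .
\]
Consecutive points are at most $4\lambda$ apart, and a ball of radius
$4\lambda$ contains at most $9^n$ points of $F$. So there are at most
$\#F\cdot9^{nm}$ itineraries.

Suppose that two arcs have the same itinerary and the same endpoints.
Their difference $\xi$ solves $\ddot\xi=t^{-2}H(t)\xi$, where $H(t)$ is an
average of $\nabla^2U$ over a segment contained in one of the above
balls. Thus $H\geq-(\frac29+\theta)I$. Integration by parts and Hardy's
inequality give
\[
\int_1^T\norm{\dot\xi}^2dt\leq
\big(\tfrac29+\theta\big)\int_1^T\frac{\norm\xi^2}{t^2}\,dt\leq
4\big(\tfrac29+\theta\big)\int_1^T\norm{\dot\xi}^2dt .
\]
Since $4(\frac29+\theta)<1$, we get $\xi=0$. Hence each point has at most
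$\#F\cdot9^{nm}$ preimages in $G$.

\smallskip
\emph{Jacobian.}
We have $D\Phi=J(T)$, where now $J(1)=0$ and $\dot J(1)=I$. The argument
just given, applied to Jacobi fields on $[1,t]$, shows that $J(t)$ is
invertible for $1<t\leq T$. So \eqref{eq:riccati} holds, and the right
side of its first equation is positive.

As $\tau\to0$ we have $\tau Z\to I$. Lemma \ref{lem:comparison} therefore
gives $Z\geq(\tau+b)^{-1}I$ for every $b>0$, that is, $Z\geq\tau^{-1}I$.
In particular $\tau^{-n}\det J$ is nondecreasing, and $\det J\geq1$ at
$\tau=L$.

For $k\geq1$ write $p_k=\alpha c$ and $Q=(Q_c^2-\theta I)^{1/2}$. On
$[kL,(k+1)L]$ we have $Z'+Z^2\geq Q^2$, and $Z(kL)\geq0$. By Lemma
\ref{lem:comparison}, $Z\geq Q\tanh((\tau-kL)Q)$ on this interval. Using
$\log\cosh y\geq y-\log2$ and \eqref{eq:trace}, we obtain
\[
\int_{kL}^{(k+1)L}\big(\tfrac n2+\tr Z\big)\,d\tau\;\geq\;
L(\chi-n\sqrt\theta)-n\log2 .
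\]
Summing over $k$ gives
$\det J(T)\geq C^{-1}T^{\chi-n\sqrt\theta-n(\log2)/L}$.

\smallskip
Finally, $9^{nm}=T^{n(\log9)/L}$, and the area formula yields
\[
|G|\leq C\,T^{\frac23n-\chi+n\sqrt\theta+n(\log18)/L}
\leq C\,T^{-\frac23(1+\kappa)+\eps}.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}

Both lower bounds rest on the next lemma, which is where the theorem of
Maderna and Venturelli is used.

\begin{lemma}\label{lem:area}
Let $d\geq2$, $x_0\in\Omega$ and $h>0$, and let $S\subset\Sph$ be a Borel
set. Let $G$ be the set of $v\in\calR\cap\calH$ of energy $h$ with
$\hat a(v)\in S$. If $|\det Da|\leq D$ on $G$, then
\[
\Prob_h(G)\geq\frac1D\left(\frac h{h+U(x_0)}\right)^{(n-2)/2}\sigma(S).
\]
\end{lemma}

\begin{proof}
The velocities of energy $h$ form the sphere of radius
$b=\sqrt{2h+2U(x_0)}$. The map $a$ sends the hyperbolic ones to the sphere
of radius $b_\infty=\sqrt{2h}$. Differentiating
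$\norm{a(v)}^2=\norm v^2-2U(x_0)$ gives
$\inner{a}{Da\,\xi}=\inner v\xi$ for all $\xi\in X$. So $Da$ maps
$v^\perp$ into $a^\perp$, and it multiplies normal components by
$b/b_\infty$. The Jacobian of the map between the two spheres is
therefore $(b_\infty/b)\,|\det Da|$.

By the theorem of Maderna and Venturelli, $a(G)$ contains
$b_\infty(S\cap\Omega)$. Since $\Sph\setminus\Omega$ is a null set, the
area formula gives
\[
b_\infty^{n-1}\,\sigma(S)\leq\frac{b_\infty}{b}\,D\;b^{n-1}\,\Prob_h(G).
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
The potential is invariant under translations, so its Laplacian on $X$ is
the same as on $E^N$ with the mass metric. On $\Omega$ it equals
\[
\Delta U=(3-d)\sum_{i<j}\frac{m_i+m_j}{r_{ij}^3}\leq0 .
\]
Let $v\in\calR\cap\calH$. By \eqref{eq:bishop}, the positive function
$j=(\det J)^{1/n}$ is concave on $(0,+\infty)$. Since $j(t)/t\to1$ as
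$t\to0$, we have $j(t)\leq t$ for all $t>0$. Lemma \ref{lem:C1} then gives
\[
0\leq\det Da(v)=\lim_{t\to+\infty}\big(j(t)/t\big)^n\leq1 .
\]
Now \eqref{eq:main2} is Lemma \ref{lem:area} with $D=1$. For
\eqref{eq:main1}, let $G$ be the set on its left side. Then $a(G)$
contains $A\cap\Omega$, and hence
$|A|\leq\int_G|\det Da|\,dv\leq|G|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}

\begin{proof}[Proof of (a)]
Fix $x_0\in\Omega$, $\eps\in(0,1)$, and $c\in\calM$ with
$\kappa(c)=\kappa$. Put
\[
S_h=\{s\in\Sph\mid\norm{s-c}\leq h^\eps\}.
\]
Consider any hyperbolic ray from $x_0$ with energy $h$ and limit shape in
$S_h$. Throughout, $h$ is small, and the constants depend neither on $h$
nor on the ray. We have $U(\hat a)\leq u_0+Ch^\eps\leq u_1$, so the ray is
tame and its initial velocity lies in $\calH_1$. Our aim is to bound
$\det Da$.

Choose $\delta\in(0,\alpha/2)$ such that the closed ball of radius
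$2\delta$ about $\alpha c$ lies in $\Omega$, and
$\norm{\nabla^2U-\nabla^2U(\alpha c)}\leq\eps^2$ on it.

\smallskip
\emph{The shape stays near $c$.}
By \eqref{eq:Bup} and \eqref{eq:Blow} with $K=\{x_0\}$,
\[
2u_0-C_K/\rho\leq B\leq2u_0+Ch^\eps\qquad\text{for }\rho\geq R_K .
\]
Let $R\geq\max(R_K,C_K/u_0)$, so that $B\geq u_0$ for $\rho\geq R$. We
apply \eqref{eq:length} on the unit intervals starting at
$\ell_k=k+\log R$, for $k\geq0$. The total length of $s$ for $\rho\geq R$
is then at most
\[
C\sum_{k\geq0}\frac{e^{-\ell_k/2}+h^{\eps/2}}{(1+he^{\ell_k})^{1/2}}
\leq C\big(R^{-1/2}+h^{\eps/2}\log(1/h)\big),
\]
with $C$ independent of $R$. Recall that $s\to\hat a\in S_h$. Fixing $R$
large, we conclude that for small $h$
\begin{equation}\label{eq:near}
\norm{s-c}\leq\delta/\alpha\quad\text{whenever }\rho\geq R .
\end{equation}
By Lemma \ref{lem:parabolic} the ray is $\delta$-parabolic on $[t_0,T]$,
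where $T=\epsilon_1h^{-3/2}$, and we may take $t_0\geq C(K,R)$. Together
with \eqref{eq:near}, this gives $\norm{z-\alpha c}\leq2\delta$ on
$[t_0,T]$.

\smallskip
\emph{The Jacobian up to time $T$.}
By Lemma \ref{lem:compact}, the velocities in $\calR$ with energy at most
$1$ form a compact set. Hence $\det J(et_0)\leq C$.

Let $Q=(Q_c^2+\eps^2I)^{1/2}$ and $\tau_0=\log t_0$. There are no
conjugate points, so $Z$ is defined on $[\tau_0,\log T]$, and there
$Z'+Z^2\leq Q^2$. The solution $Q\coth((\tau-\tau_0)Q)$ of the
corresponding equation tends to $+\infty$ as $\tau\downarrow\tau_0$.
Lemma \ref{lem:comparison} gives
\[
Z\leq Q\coth\big((\tau-\tau_0)Q\big).
\]
We integrate \eqref{eq:riccati} from $\tau_0+1$ to $\log T$, and use
\eqref{eq:trace} and $\tr Q\leq\tr Q_c+n\eps$. The result is
\begin{equation}\label{eq:JT}
\det J(T)\leq C\,T^{\chi+n\eps},\qquad \dot j(T)\leq C\,j(T)/T .
\end{equation}

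\smallskip
\emph{The Jacobian after time $T$.}
For $t\geq T$ we have $\dot\rho^2=2h+B/\rho\geq2h$. Also
$\rho(T)\geq\frac\alpha2T^{2/3}\geq C^{-1}\sqrt h\,T$. Thus
$\rho\geq C^{-1}\sqrt h\,t$, and \eqref{eq:near} gives
\[
\Delta U(x(t))\leq C\rho^{-3}\leq C\,T\,t^{-3}.
\]
Put $\mu(t)=\max(j(T)/T,\sup_{[T,t]}\dot j)$, so that $j(t)\leq t\mu(t)$.
By \eqref{eq:bishop},
\[
\mu(t)\leq\mu(T)+CT\int_T^t y^{-2}\mu(y)\,dy .
\]
Gronwall's lemma and \eqref{eq:JT} show that $\mu\leq Cj(T)/T$. By Lemma
\ref{lem:C1},
\[
0\leq\det Da\leq C\,T^{-n}\det J(T)\leq C\,T^{\chi-n+n\eps}
\leq C\,h^{\frac{n-2}2-\kappa-\frac32n\eps}.
\]

\smallskip
Since $\sigma(S_h)\geq C^{-1}h^{(n-1)\eps}$, Lemma \ref{lem:area} yields
$\Prob_h(\calR\cap\calH_1)\geq C^{-1}h^{\kappa+3n\eps}$ for small $h$.
As $\eps$ is arbitrary, this proves (a).
\end{proof}

\begin{proof}[Proof of (b) and (c)]
For fixed $x_0$, the probability $\Prob_{\leq h}$ is an average of the
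$\Prob_{h'}$ with $0<h'\leq h$. The weight is proportional to
$(h'+U(x_0))^{(n-2)/2}$, and so it is comparable to a constant. Both lower
bounds therefore follow from (a), at every $x_0$.

For the upper bounds, let $V(x_0,h)$ be the Lebesgue measure of the set
of velocities with energy in $(0,h]$ that belong to $\calH_1(x_0)$ in case
(b), or to $\calR(x_0)$ in case (c). In both cases the corresponding
motions are tame.

Fix $\eps>0$ and a compact set $K\subset\Omega$, and take $\delta$ from
Proposition \ref{prop:volume}. By Lemma \ref{lem:parabolic}, for small $h$
all those motions that start in $K$ are $\delta$-parabolic on
$[t_0,\epsilon_1h^{-3/2}]$. The flow from time $0$ to time $t_0$ is
injective and preserves the measure of $X\times X$. Hence
\[
\int_KV(x_0,h)\,dx_0\leq C\,h^{1+\kappa-\frac32\eps}.
\]
It follows that the series $\sum_k2^{k(1+\kappa-2\eps)}V(x_0,2^{-k})$ is
integrable over $K$, so it converges for almost every $x_0\in K$. At such
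a point $V(x_0,h)=O(h^{1+\kappa-2\eps})$, because $V$ is nondecreasing in
$h$.

The whole shell of velocities with energy in $(0,h]$ has measure
comparable to $h$. So the probability in question is
$O(h^{\kappa-2\eps})$. We conclude by letting $\eps$ tend to zero along a
sequence and exhausting $\Omega$ by countably many compact sets.
\end{proof}

\end{document}
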